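\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{experiment}[theorem]{Random Experiment}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\C}{\mathcal{C}}

\title{A Simple Constant Approximation for the\\ Restricted Submodular Santa Claus Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the restricted assignment case of the submodular Santa Claus problem, $n$ indivisible resources are divided among $m$ players. Player $i$ values a set $S$ at $f(S\cap\Gamma_i)$, where $f$ is monotone submodular and $\Gamma_i$ is a given set of resources, and the smallest of the players' values is to be maximized. Bamas, Garg, and Rohwedder (ICALP'21) obtained an $O(\log\log n)$-approximation in randomized polynomial time by applying the Lov\'asz Local Lemma to a hierarchy of random sets of resources.

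We give a short and elementary proof of their theorem, which also improves the ratio to a constant. Its main ingredients are a symmetric measure of the conflict between two bundles and a random process that discards conflicting bundles in pairs. The only algorithm used as a black box is minimum cost bipartite matching.
\end{abstract}

\section{Introduction}

An instance of the Santa Claus problem consists of a set $P$ of $m$ players, a set $R$ of $n$ indivisible resources, and a utility function $f_i:2^R\to\mathbb R_{\ge0}$ for every player $i$. An allocation is a family $(S_i)_{i\in P}$ of disjoint subsets of $R$, and its value is
\[
  \min_{i\in P} f_i(S_i).
\]
We write $\OPT$ for the largest value of an allocation.

For linear utilities, Chakrabarty, Chuzhoy, and Khanna~\cite{CCK} achieve a ratio of $n^\varepsilon$ in time $n^{O(1/\varepsilon)}$. Much more is known in the \emph{restricted assignment case}, in which $f_i(S)=f(S\cap\Gamma_i)$ for a common function $f$ and sets $\Gamma_i\subseteq R$. For linear $f$, Bansal and Sviridenko~\cite{BS} obtained the ratio $O(\log\log m/\log\log\log m)$ by rounding the configuration LP. Feige~\cite{Feige} bounded the integrality gap of this LP by a constant, and Haeupler, Saha, and Srinivasan~\cite{HSS} made his proof algorithmic. Local search gives better constants~\cite{AFS,AKS}.

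Submodular utilities model diminishing returns. Write $f(j\mid S)=f(S\cup\{j\})-f(S)$. The function $f$ is \emph{monotone submodular} if $f(j\mid S)\ge f(j\mid S')\ge0$ whenever $S\subseteq S'$ and $j\notin S'$. As usual, $f(\emptyset)=0$ and $f$ is given by an oracle that returns its rational values. For unrelated submodular utilities, the ratios known in polynomial time are polynomial~\cite{GHIM,BMR,CFHLZ}. Constant ratios are known when all utilities are identical (see~\cite{Boehmer}) and when every resource is worth little compared to $\OPT$~\cite{CKMV}.

Our subject is the restricted assignment case with a monotone submodular function $f$. Bamas, Garg, and Rohwedder~\cite{BGR} proved that it has an $O(\log\log n)$-approximation in randomized polynomial time. This is still the bound reported in recent work~\cite{CKMV,CFHLZ}, and we know of no proof other than theirs.

\subsection{Overview of results and techniques}

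We prove the theorem of~\cite{BGR} in the following stronger form.

\begin{theorem}\label{thm:main}
In the restricted assignment case with a monotone submodular function, an allocation of value at least $\OPT/500$ can be computed in expected polynomial time.
\end{theorem}

Imposing a time limit gives an algorithm that always runs in polynomial time and succeeds with high probability. We have not optimized the constant. Like the proof in~\cite{BGR}, ours has two parts. Section~\ref{sec:reduction} reduces the problem to a matching problem in a weighted hypergraph, and Section~\ref{sec:matching} solves that problem.

\paragraph{The hypergraph matching problem.}
Every player has a list of $\ell$ sets of resources, called configurations. A configuration $C$ gives its resources nonnegative weights $w_{j,C}$ that sum to $1$. An \emph{$\alpha$-relaxed perfect matching}~\cite{BGR} consists of one configuration from each list, together with pairwise disjoint subsets of these configurations, each of weight at least $1/\alpha$ in its own configuration. We find a $2$-relaxed perfect matching whenever every resource lies in at most $\ell/25$ configurations. It follows that $\alpha=O(1)$ is attainable in regular hypergraphs with small weights (Corollary~\ref{cor:regular}), which answers a question in the conclusion of~\cite{BGR}.

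\paragraph{Our techniques.}
The difficulty is that configurations can have very different sizes, so a shared resource may be vital to one of them and negligible to another. In~\cite{BGR} the weights are first removed by a further reduction. The configurations are then sorted into size classes, and each class is examined on its own random sample of the resources. The Local Lemma selects the configurations, and an induction based on cuts in flow networks carries the assignment from each sample to the next larger one.

We replace all of these steps by two ideas. The first is to measure the conflict between two configurations by their \emph{overlap}
\[
  s(C,D)=\sum_{j\in C\cap D}\min\{w_{j,C},w_{j,D}\}.
\]
If a contested resource goes to the configuration in which it weighs most, then $C$ loses at most $s(C,D)$ to $D$. So it suffices to select configurations each of which has total overlap at most $1/2$ with the others. The overlap is symmetric and small on average, and these are the only facts that the selection uses. In particular, sizes play no role.

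The second idea is to insert random configurations one at a time, each with a \emph{random budget} in $[0,1/2]$. Any two configurations that meet both pay their overlap. When one of them cannot pay, \emph{both} are discarded. Because the budgets are random, a collision has probability at most proportional to the overlap of the pair. Because both are discarded, different collisions involve different random variables. These bounds therefore multiply, and a union bound shows that the process ends after a linear number of insertions.

The reduction is also lighter than in~\cite{BGR}. There the configuration LP is solved by the ellipsoid method with an algorithm for submodular knapsack, and the solution is then split and sampled. A greedy algorithm with multiplicative prices gives us the lists directly.

\paragraph{A remark on earlier techniques.}
The distinction between fat and thin resources and the clustering in Lemma~\ref{lem:clusters} are due to Bansal and Sviridenko~\cite{BS}. The weighted matching problem and the use of marginal values as weights come from~\cite{BGR}. That paper also observes that, for unit weights, one could let smaller configurations take priority if their intersections with larger ones were small enough. Our assignment rule is the weighted form of this observation. Lemma~\ref{lem:covers} combines the standard greedy rule for submodular functions~\cite{Wolsey} with multiplicative weights for packing problems~\cite{PST}.

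The selection process is a resampling algorithm in the tradition of Moser and Tardos~\cite{MT}, and we analyze it through its logs, as in entropy compression~\cite{GKM}. Its closest relative is the partial resampling of Harris and Srinivasan~\cite{HS}, which blames an excessive sum on a random subset of its terms. Uniform thresholds turn a weighted sum into a single responsible term also in the work of Kempe, Kleinberg, and Tardos~\cite{KKT}. Finally, Lemma~\ref{lem:selection} is an edge-weighted analogue of the fact that graphs of small block average degree have independent transversals, for which see Wanless and Wood~\cite{WW}. Our proofs do not rely on any of these results.

\section{Reduction to hypergraph matching problem}\label{sec:reduction}

We may assume that $\OPT>0$, and that $f$ is scaled so that
\begin{equation}\label{eq:scale}
  201\le\OPT\le250 .
\end{equation}
Indeed, $\OPT=f(S)$ for some set $S$, and the most valuable resource $j\in S$ satisfies $f(\{j\})\le\OPT\le n f(\{j\})$. Consider the polynomially many positive numbers $T=(6/5)^q f(\{j\})$, where $j\in R$ and $q$ is an integer with $1\le(6/5)^q\le n$. One of them satisfies $T\le\OPT\le 6T/5$, and multiplying $f$ by $201/T$ then gives~\eqref{eq:scale}. We run the algorithm for every such $T$ and keep the best allocation. It remains to find an allocation of value $1/2$ under assumption~\eqref{eq:scale}.

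A resource $j$ is \emph{fat} if $f(\{j\})\ge1$ and \emph{thin} otherwise. A \emph{configuration} of player $i$ is a set $C\subseteq\Gamma_i$ of thin resources with $f(C)\ge1$. A \emph{cover} gives every player $i$ either a fat resource in $\Gamma_i$ or a configuration of $i$. The fat resources in a cover must be distinct, but its configurations may intersect arbitrarily. Configurations are always counted with multiplicity. Set $\ell=100mn$.

The first step computes many covers that together use each thin resource rarely.

\begin{lemma}\label{lem:covers}
There is a polynomial time algorithm that either gives up or returns $2\ell$ covers such that every thin resource lies in at most $\ell/25$ of their configurations in total. It does not give up if $\OPT\ge201$.
\end{lemma}

If the algorithm gives up, we skip the current value of $T$. The second step disposes of the fat resources. It forms clusters of players such that in each cluster only one player, whom we are free to choose, needs thin resources.

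\begin{lemma}\label{lem:clusters}
Given $2\ell$ covers, one can find in polynomial time disjoint sets of players $K_1,\dots,K_k$, called clusters, with the following properties.
\begin{enumerate}
\item For each cluster, the covers give its players at least $\ell$ configurations in total.
\item For every choice of $i_1\in K_1,\dots,i_k\in K_k$, the players in $P\setminus\{i_1,\dots,i_k\}$ can be matched to distinct fat resources, each player $i$ to one in $\Gamma_i$.
\end{enumerate}
\end{lemma}

Both lemmas have short proofs along known lines, given in full in Appendix~\ref{app:reduction}. We now define the matching instance. Its players are the clusters, and the list $\C_h$ of cluster $K_h$ consists of exactly $\ell$ of the configurations in property~1. Every resource then lies in at most $\ell/25$ listed configurations. Fix a linear order on $R$, write $S_{<j}$ for the set of elements of $S$ that precede $j$, and let
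\[
  w_{j,C}=\frac{f(j\mid C_{<j})}{f(C)}\qquad\text{for } j\in C.
\]
The weights of each configuration are nonnegative and sum to $1$.

\begin{lemma}\label{lem:back}
A $2$-relaxed perfect matching of this instance yields, in polynomial time, an allocation of value at least $1/2$.
\end{lemma}

\begin{proof}
The matching gives cluster $K_h$ a subset $S$ of weight at least $1/2$ of a configuration $C$ of some player $i_h\in K_h$. We give $S\subseteq\Gamma_{i_h}$ to this player. By submodularity,
\[
  f(S)=\sum_{j\in S}f(j\mid S_{<j})\ge\sum_{j\in S}f(j\mid C_{<j})=f(C)\sum_{j\in S}w_{j,C}\ge\frac12 .
\]
By Lemma~\ref{lem:clusters}, a bipartite matching gives each remaining player a fat resource, which has value at least $1$. Unused resources may be handed out arbitrarily, since $f$ is monotone.
\end{proof}

\section{Matchings in regular hypergraphs}\label{sec:matching}

This section does not refer to $f$ and can be read on its own. It concerns the following problem.

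\paragraph{Input:} Players $1,\dots,k$ and, for each player $h$, a list $\C_h$ of $\ell$ configurations. A configuration is a set $C\subseteq R$ with rational weights $w_{j,C}\ge0$ such that $\sum_{j\in C}w_{j,C}=1$. Different list entries count as different configurations.

\paragraph{Output:} An $\alpha$-relaxed perfect matching, that is, configurations $C_h\in\C_h$ and pairwise disjoint sets $S_h\subseteq C_h$ such that $\sum_{j\in S_h}w_{j,C_h}\ge1/\alpha$ for every player $h$.

\begin{theorem}\label{thm:matching}
If every resource lies in at most $\ell/25$ configurations, then a $2$-relaxed perfect matching exists and can be found in expected polynomial time.
\end{theorem}

By Section~\ref{sec:reduction}, Theorem~\ref{thm:matching} implies Theorem~\ref{thm:main}.

\subsection{Overview and notations}

The overlap of two configurations $C,D$ and the average overlap of two players $g,h$ are
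\[
  s(C,D)=\sum_{j\in C\cap D}\min\{w_{j,C},w_{j,D}\}
  \qquad\text{and}\qquad
  \bar s(g,h)=\frac1{\ell^2}\sum_{C\in\C_g}\sum_{D\in\C_h}s(C,D).
\]
For a fixed $C$, a resource $j\in C$ contributes at most $w_{j,C}$ to $s(C,D)$, and it does so for at most $\ell/25$ configurations $D$. Hence $\sum_D s(C,D)\le\ell/25$. Summing over the $\ell$ configurations $C\in\C_g$ gives
\begin{equation}\label{eq:average}
  \sum_{h\ne g}\bar s(g,h)\le\frac1{25}\qquad\text{for every player } g.
\end{equation}
In Section~\ref{sec:selection} we use~\eqref{eq:average} to select configurations of small overlap. In Section~\ref{sec:assignment} we divide the resources among them.

\subsection{Selection of configurations}\label{sec:selection}

\begin{lemma}\label{lem:selection}
If~\eqref{eq:average} holds, then one can find in expected polynomial time configurations $C_1\in\C_1,\dots,C_k\in\C_k$ such that
\[
  \sum_{h\ne g}s(C_g,C_h)\le\frac12\qquad\text{for every player } g.
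\]
\end{lemma}

Inequality~\eqref{eq:average} says that a uniformly random selection gives each player a small total overlap in expectation. The following process achieves this for all players at once. At any time some players are \emph{settled}, and each settled player $h$ holds a configuration $C_h$ and a nonnegative budget.

\begin{experiment}\label{exp:insert}
Initially no player is settled. While some player is unsettled, perform the following step.
\begin{enumerate}
\item The unsettled player $g$ of smallest index becomes \emph{active}. It draws a configuration $C_g\in\C_g$ and a budget in $[0,1/2)$, uniformly and independently.
\item Go through the settled players $h$ in increasing order, and subtract $s(C_g,C_h)$ from the budgets of both $g$ and $h$. As soon as one of these two budgets is negative, the step ends in a \emph{collision with $h$}: both players discard their configurations and budgets, and both are now unsettled.
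\item If there was no collision, $g$ becomes settled and keeps $C_g$ and its remaining budget.
\end{enumerate}
Payments are never refunded, even if the other configuration is discarded.
\end{experiment}

A step takes expected polynomial time.\footnote{No real numbers are needed. Let $M$ be an even common denominator of the weights, of polynomial bit length. All payments are multiples of $1/M$, so a budget $\theta$ affects the process only through $\lfloor M\theta\rfloor$, which is uniform in $\{0,\dots,M/2-1\}$.} To bound the number of steps, we record who collides with whom. The \emph{log} of the first $t$ steps is the sequence $r=(r_1,\dots,r_t)$, where $r_a=h$ if step $a$ ends in a collision with $h$, and $r_a=0$ if it has no collision. We only consider sequences that can occur as logs. The entries $r_1,\dots,r_{a-1}$ determine which players are settled before step $a$ and in which steps they drew their current configurations. In particular, they determine the active player of step $a$, which we call $g_a$.

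\begin{claim}\label{cla:log}
The probability that the process makes at least $t$ steps, and that these have a given log $r$, is at most
\[
  \prod_{a\,:\,r_a\ne0}4\,\bar s(g_a,r_a).
\]
\end{claim}

\begin{proof}
Draw the random choices in advance. For $a=1,\dots,t$, let $u_a\in\{1,\dots,\ell\}$ and $\theta_a\in[0,1/2)$ be uniform and independent. The active player of step $a$ takes entry number $u_a$ of its list and the budget $\theta_a$.

Fix the log $r$, which fixes $g_1,\dots,g_t$, and let $D_a$ be entry number $u_a$ of $\C_{g_a}$. For each $a$ with $r_a\ne0$, let $b(a)<a$ be the step in which, according to $r$, player $r_a$ drew the configuration that it discards in step $a$. Thus $g_{b(a)}=r_a$. A collision discards both of its configurations, so
\begin{equation}\label{eq:disjoint}
  \text{the pairs }\{a,b(a)\}\text{ with } r_a\ne 0\text{ are pairwise disjoint.}
\end{equation}

Now condition on $u=(u_1,\dots,u_t)$. The log prescribes which pairs of configurations are compared, and in which order. Hence, in a run with log $r$, every payment is determined by $r$ and $u$ and does not depend on the budgets. Consider a collision in step $a$, and put $b=b(a)$ and $\sigma=s(D_a,D_b)$. Let $x$ and $y$ be the totals that $r$ and $u$ prescribe to be paid from $\theta_a$ and from $\theta_b$ before $D_a$ is compared with $D_b$. Both budgets are nonnegative before this comparison and at least one is negative after it. So the log can be $r$ only if
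\[
  \theta_a\in[x,x+\sigma)\qquad\text{or}\qquad\theta_b\in[y,y+\sigma).
\]
These are fixed intervals and each budget has density $2$, so this event has probability at most $4\sigma$. By~\eqref{eq:disjoint}, the events belonging to different collisions are independent. Given $u$, the probability of the log $r$ is therefore at most
\[
  \prod_{a\,:\,r_a\ne0}4\,s(D_a,D_{b(a)}).
\]
Finally, take the expectation of this product over $u$. By~\eqref{eq:disjoint} again, its factors are independent, and the factor of step $a$ has expectation $4\,\bar s(g_a,r_a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selection}]
Suppose first that Random Experiment~\ref{exp:insert} has ended. Any two final configurations $C_g,C_h$ were compared when the later one was drawn, and both paid $s(C_g,C_h)$. Every final budget started below $1/2$ and is still nonnegative. This gives the required inequalities.

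It remains to bound the number of steps. Fix $t$ and a set $F\subseteq\{1,\dots,t\}$, and sum the bound of Claim~\ref{cla:log} over all logs whose collisions occur exactly in the steps of $F$. We sum over the entries $r_a$ with $a\in F$ from the last to the first. Since $g_a$ depends only on earlier entries, each of these sums contributes a factor of at most $4/25$ by~\eqref{eq:average}. The total is thus at most $(4/25)^{|F|}$.

A collision decreases the number of settled players by one, and every other step increases it by one. Hence $t-2|F|\le k$ for every set $F$ that can occur. There are at most $2^t$ such sets, so the probability of making at least $t$ steps is at most
\[
  2^t\Bigl(\frac4{25}\Bigr)^{(t-k)/2}
  =\Bigl(\frac45\Bigr)^{t}\Bigl(\frac52\Bigr)^{k}
  \le\Bigl(\frac45\Bigr)^{t-5k}.
\]
The expected number of steps is therefore at most $5k+4$.
\end{proof}

\subsection{Assignment of resources to configurations}\label{sec:assignment}

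\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Take $C_1,\dots,C_k$ from Lemma~\ref{lem:selection}. Give each resource $j$ in their union to a player $h$ that maximizes $w_{j,C_h}$ among the players with $j\in C_h$. If a resource $j\in C_g$ goes to another player $h$, then $w_{j,C_g}=\min\{w_{j,C_g},w_{j,C_h}\}$. So $g$ loses weight at most $s(C_g,C_h)$ to $h$, and at most $1/2$ altogether.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:matching} also settles the setting of~\cite{BGR}, where resources may have the same degree as players but all weights are small.

\begin{corollary}\label{cor:regular}
If every resource lies in at most $\ell$ configurations and all weights are at most $1/50$, then a $100$-relaxed perfect matching can be found in expected polynomial time.
\end{corollary}

\begin{proof}
From each configuration, cut off $25$ disjoint parts, filling each part until its weight first reaches $1/50$. This is possible because each part weighs less than $1/25$. Every player now has $25\ell$ parts, and every resource lies in at most $\ell$ parts. Rescale the weights of each part to sum to $1$ and apply Theorem~\ref{thm:matching}. Each player receives half the weight of a part, which is at least $1/100$ of the weight of the original configuration.
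\end{proof}

\section{Conclusion}

The restricted submodular Santa Claus problem has a constant approximation, as its linear special case does. Once conflicts are measured by the overlap, configurations of different sizes need no separate treatment. The proof uses the common function $f$ only to ensure that a resource is not fat for one player and thin for another who wants it. It therefore applies equally to different monotone submodular utilities $f_i$, as long as every resource $j$ has a value $v_j$ with $f_i(\{j\})\in\{0,v_j\}$ for all $i$; one takes $\Gamma_i=\{j:f_i(\{j\})>0\}$. It would be interesting to find a deterministic algorithm, and to bring the constant close to those known for linear utilities.

\appendix

\section{Omitted proofs from Section~\ref{sec:reduction}}\label{app:reduction}

\subsection{Computing the covers}

Suppose that every thin resource $j$ has a price $p_j>0$. Write $p(S)=\sum_{j\in S}p_j$, and let $\Phi$ be the total price of all thin resources. The \emph{cost} of a cover is the sum of the prices of its configurations.

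\begin{claim}\label{cla:cheap}
If $\OPT\ge201$, then a cover of cost at most $\Phi/100$ can be found in polynomial time.
\end{claim}

\begin{proof}
For each player $i$, start with $C_i=\emptyset$. While $f(C_i)<1$, add a thin resource $j\in\Gamma_i\setminus C_i$ that maximizes $f(j\mid C_i)/p_j$, and stop if there is none. Since only thin resources are added, we end with $f(C_i)<2$. Now compute a cheapest cover in which every player $i$ takes either a fat resource or, if $f(C_i)\ge1$, the configuration $C_i$. This is a minimum cost bipartite matching problem, in which $C_i$ is a private neighbor of $i$ of cost $p(C_i)$ and fat resources cost nothing.

To see that a cheap cover of this kind exists, take disjoint sets $O_i\subseteq\Gamma_i$ with $f(O_i)\ge201$. If $O_i$ contains a fat resource, let $i$ take it. Otherwise, in every iteration of the greedy algorithm for $i$, monotonicity and submodularity give
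\[
  \sum_{j\in O_i\setminus C_i}f(j\mid C_i)\ge f(O_i)-f(C_i)\ge200 .
\]
So some available resource has ratio at least $200/p(O_i)$, and the chosen resource $j$ satisfies $p_j\le f(j\mid C_i)\,p(O_i)/200$. The greedy algorithm thus ends with a configuration, and summing over its iterations gives
\[
  p(C_i)\le f(C_i)\,p(O_i)/200\le p(O_i)/100 .
\]
Let $i$ take $C_i$. As the sets $O_i$ are disjoint, we obtain a cover of cost at most $\Phi/100$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:covers}]
Start with all prices equal to $1$ and perform $2\ell$ rounds. In each round, run the algorithm of Claim~\ref{cla:cheap}, and give up unless it returns a cover of cost at most $\Phi/100$. Then multiply each price $p_j$ by $1+c_j/m$, where $c_j\le m$ is the number of configurations of this cover that contain $j$. The prices remain rational numbers of polynomial bit length.

Initially $\Phi\le n$. The cost of the cover is $\sum_jp_jc_j$, so a round increases $\Phi$ by $\sum_jp_jc_j/m\le\Phi/(100m)$. Let $d_j$ be the sum of $c_j$ over all rounds. Since $2^x\le1+x\le2^{3x/2}$ for $0\le x\le1$, the final prices satisfy
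\[
  2^{d_j/m}\le p_j\le\Phi\le n\Bigl(1+\frac1{100m}\Bigr)^{2\ell}\le n\cdot2^{3\ell/(100m)} .
\]
Hence $d_j\le m\log_2n+3\ell/100\le\ell/25$, because $\ell=100mn$.
\end{proof}

\subsection{Clusters}

The following argument is that of Bansal and Sviridenko~\cite{BS}, phrased in terms of covers.

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Let $z_{ij}$ be the number of covers that give the fat resource $j$ to player $i$, and let $y_i$ be the number of covers that give $i$ a configuration. Then
\begin{equation}\label{eq:degrees}
  y_i+\sum_jz_{ij}=2\ell\quad\text{for every player } i,
  \qquad
  \sum_iz_{ij}\le2\ell\quad\text{for every fat resource } j .
\end{equation}
Consider the bipartite graph with an edge $ij$ whenever $z_{ij}>0$. Every edge $ij$ has $j\in\Gamma_i$. While the graph has a cycle, alternately increase and decrease $z$ along it by a common amount until an edge vanishes. This preserves~\eqref{eq:degrees} and ends with a forest. Ignore isolated resources and root each tree at a player. Then delete every edge that joins a player $i$ to its parent $j$ and has $z_{ij}\le\ell$. Every resource keeps its parent, and by~\eqref{eq:degrees} it keeps at most one child.

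Consider one of the resulting trees, and let $K$ be its set of players. Its root is a player. Only this player can have lost an edge, and that edge had value at most $\ell$. Every other player of $K$ is the only child of its parent, so exactly $|K|-1$ resources of the tree have a child. View each of them as an edge joining its parent to its child. These edges form a spanning tree on $K$. For any $i\in K$, orienting this spanning tree away from $i$ and giving each player its incoming edge matches $K\setminus\{i\}$ to these $|K|-1$ resources.

If the tree contains a further resource, give it to its parent $i$ and match $K\setminus\{i\}$ as above. All players of $K$ then have fat resources, and we form no cluster. Otherwise we make $K$ a cluster. In this case~\eqref{eq:degrees} gives
\[
  \sum_{i\in K}y_i=2\ell|K|-\sum_{i\in K}\sum_jz_{ij}\ge2\ell|K|-2\ell(|K|-1)-\ell=\ell ,
\]
which is property~1. Different trees contain different resources, so their matchings combine to give property~2.
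\end{proof}

\end{document}
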